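\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{GL(n,\C)}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\Sst}{\mathbf{S}^{st}_n}
\newcommand{\Ust}{\mathbf{U}^{st}_n}
\newcommand{\Mst}{\mathcal{M}^{st}_n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Local Schottky uniformization of vector bundles]
{A short proof of local Schottky uniformization for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Florentino proved that the map from Schottky representations to stable
vector bundles over a compact Riemann surface has invertible
differential at every irreducible unitary Schottky representation.
We give a direct proof. A tangent vector killed by the differential
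yields a holomorphic matrix function on the surface cut along $g$
disjoint circles, and one application of Stokes' theorem shows that
this function is constant. No period map, group cohomology or
character variety of the surface group is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$, with a
canonical basis $a_1,\dots,a_g,b_1,\dots,b_g$ of its fundamental group
$\pi_1$. A representation $\rho:\pi_1\to\G$ determines a flat, hence
holomorphic, vector bundle $E_\rho$ of degree $0$. One calls $\rho$ a
{\em Schottky representation} if $\rho(a_j)=I$ for all $j$. Such a
representation amounts to an arbitrary tuple
\[
B=(B_1,\dots,B_g)\in\G^g,\qquad B_j=\rho(b_j),
\]
and we also write $E_B$ for its bundle.

Denote by $\Sst$ the space of conjugacy classes of Schottky
representations with $E_\rho$ stable, by $\Ust$ the space of conjugacy
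classes of irreducible unitary representations of $\pi_1$, and by
$\Mst$ the moduli space of stable bundles of rank $n$ and degree $0$.
There is a holomorphic map of complex manifolds (see \S2)
\[
W:\Sst\to\Mst,\qquad \rho\mapsto E_\rho .
\]
Florentino \cite{F} asked whether its image contains a dense open set.
His main result, Theorem 3 of \cite{F}, is the following local
statement.\footnote{In genus one, $\Sst$ is empty for $n>1$, and for
$n=1$ the proof below applies as it stands.}

\begin{theorem}
\label{main}
For every $\rho\in\Sst\cap\Ust$, the differential $dW_\rho$ is an
isomorphism. Moreover, there is a nonempty set $U\subset\Mst$, open in
the complex topology, such that
\[
W(\Sst\cap\Ust)\subset U\subset W(\Sst).
\]
\end{theorem}

The proof in \cite{F} factors $W$ through the character variety of
$\pi_1$. It describes the fibres of the map from that variety to $\Mst$
by solving a matrix differential equation, identifies their tangent
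spaces with the image of a period map in group cohomology, and proves
twisted bilinear relations by Fox calculus on the $4g$-gon. The
vanishing of $H^2$ of a free group then concludes the argument.
Casimiro, Ferreira and Florentino \cite[Thm.~8.6]{CFF} extend the
result to principal bundles along the same lines. One could also start
from the fact that the unitary Schottky locus is Lagrangian
\cite[Prop.~5.5]{Ty}. That approach needs the comparison of Goldman's
form with the K\"ahler form of $\Mst$, which is again a form of the
bilinear relations (see \cite{Ta}).

The proof given here uses none of these steps. We cut $X$ along $g$
disjoint circles and regard the matrices $B_j$ as transition functions.
Then $dW$ is obtained by differentiating the $B_j$. Since the cuts are
closed curves without corners, the boundary terms in Stokes' theorem
vanish one circle at a time, and there is no period formula to compute.
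What comes out is the following statement, for which irreducibility is
irrelevant.

\begin{theorem}
\label{KS}
Let $B\in U(n)^g$. The Kodaira--Spencer map
\[
\kappa_B:T_B\,\G^g\to H^1(X,\End E_B)
\]
of the family of Schottky bundles is surjective, and its kernel is the
tangent space to the conjugation orbit of $B$.
\end{theorem}

Both ingredients have a history. Describing Schottky bundles by gluing
along circles is standard; see for instance Enriquez \cite[\S2]{E}.
Lemma \ref{constant} below adapts Riemann's argument that an abelian
differential with zero $a$-periods vanishes (see \cite[Ch.~III]{FK}),
and the same positivity underlies the bilinear relations of Gunning
\cite{G} and of \cite{F}. The simplification consists in applying this
argument directly to a \v{C}ech coboundary.

In section 2 we recall the general facts on moduli that we use, and
write down $\kappa_B$. In section 3 we prove the two theorems. No result
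of \cite{F} or \cite{CFF} is assumed.

\section{Schottky bundles and their deformations.}

Besides the Riemann--Roch theorem, we need two standard facts about
vector bundles, from Narasimhan and Seshadri \cite{NS1,NS2}.

\begin{itemize}
\item[(A)] $\Mst$ is a complex manifold whose tangent space at $E$ is
$H^1(X,\End E)$. In a holomorphic family of bundles of rank $n$ and
degree $0$ over $X$, the stable members form an open set, on which the
induced map to $\Mst$ is holomorphic. Its differential is the
Kodaira--Spencer map: if the family has transition functions $G$, a
tangent vector goes to the class of the \v{C}ech cocycle
$\dot G\,G^{-1}$, the dot denoting the derivative along that vector.
\item[(B)] The bundle of an irreducible unitary representation is
stable.
\end{itemize}
Fact (B) is the easy half of the Narasimhan--Seshadri theorem. It serves
only to show that $U$ is nonempty.

Realize $X$ as the $4g$-gon whose sides are the loops of the canonical
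basis, and join the midpoints of the two sides labelled $b_j$ by an arc.
This gives disjoint simple closed curves $\alpha_1,\dots,\alpha_g$,
which we take to be smooth, such that $\alpha_j$ crosses $b_j$ once and
meets no other loop of the basis. The open set
$X_0=X\smallsetminus\bigcup_j\alpha_j$ is connected, because $b_j$ leads
from one side of $\alpha_j$ to the other inside $X_0$. Choose disjoint
open annuli $A_j$ around the $\alpha_j$, let $A$ be their union, and
call $A_j^+$, $A_j^-$ the two halves of $A_j\smallsetminus\alpha_j$.

Glue the trivial bundles over $X_0$ and $A$ by the transition function
\begin{equation}
\label{glue}
G=B_j\ \text{ on }A_j^+,\qquad G=I\ \text{ on }A_j^-,
\end{equation}
so that a section is a pair of vector functions, $s$ on $X_0$ and $t$ on
$A$, with $s=Gt$ on $X_0\cap A$. The result is a flat bundle with
trivial monodromy along each $a_j$. We label the halves of $A_j$ so that
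its monodromy along $b_j$ is $B_j$ rather than $B_j^{-1}$. It is then
$E_B$, and (\ref{glue}) exhibits the Schottky bundles as a holomorphic
family over $\G^g$.

Let $\gl$ be the space of complex $n\times n$ matrices, and identify
$u\in\gl^{\,g}$ with the tangent vector $(u_1B_1,\dots,u_gB_g)$ at $B$.

\begin{lemma}
\label{kernel}
We have $\kappa_B(u)=0$ if and only if there are holomorphic functions
$f:X_0\to\gl$ and $h:A\to\gl$ such that, for every $j$,
\begin{equation}
\label{jump}
f=B_jhB_j^{-1}+u_j\ \text{ on }A_j^+,\qquad f=h\ \text{ on }A_j^-.
\end{equation}
The solutions of (\ref{jump}) with $u=0$ are the holomorphic sections of
$\End E_B$.
\end{lemma}

\begin{proof}
By (\ref{glue}), the cocycle $\dot G\,G^{-1}$ equals $u_j$ on $A_j^+$
and $0$ on $A_j^-$. So (\ref{jump}) reads
$f-GhG^{-1}=\dot G\,G^{-1}$, which says that this cocycle is a
coboundary for the cover $\{X_0,A\}$. The first \v{C}ech cohomology of
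any open cover injects into $H^1(X,\End E_B)$, and the first claim
follows. For $u=0$, the equation $f=GhG^{-1}$ defines a section of
$\End E_B$.
\end{proof}

For completeness, we recall why $\Sst$ is a manifold. By (A), the set
$R\subset\G^g$ of tuples with $E_B$ stable is open. These tuples are
irreducible, since an invariant subspace gives a subbundle of degree
$0$. By Schur's lemma, $PGL(n,\C)$ acts freely on $R$. The action is
also proper. Indeed, if $B^{(k)}\to B$ and $C_kB^{(k)}C_k^{-1}\to B'$ in
$R$, scale the $C_k$ to norm $1$ and pass to a subsequence with limit
$C\neq0$. Then $CB_j=B_j'C$, so $\ker C$ is $B$-invariant and $C$ is
invertible. Hence $\Sst=R/PGL(n,\C)$ is a complex manifold, and the
projection $q:R\to\Sst$ is a holomorphic submersion whose fibres are the
orbits. By (A), $W$ is holomorphic and
\begin{equation}
\label{chain}
dW_{q(B)}\circ dq_B=\kappa_B\qquad (B\in R).
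\end{equation}

\section{The unitary case.}

Write $M^*$ for the conjugate transpose of a matrix $M$, and put
$|M|^2=\tr(MM^*)$.

\begin{lemma}
\label{constant}
If $B\in U(n)^g$, then in every solution of (\ref{jump}) the functions
$f$ and $h$ are equal to one and the same constant matrix.
\end{lemma}

\begin{proof}
Cut $X$ along the $\alpha_j$. This gives a compact surface $D$ with
interior $X_0$, bounded by two oppositely oriented copies of each
$\alpha_j$. By (\ref{jump}), $f$ is smooth up to the boundary of $D$,
with values $f_+=B_jhB_j^{-1}+u_j$ and $f_-=h$ on the two copies. Since
$B_j$ is unitary, $df_+^*=B_j\,dh^*B_j^{-1}$, and therefore
\[
\tr(f_+\,df_+^*)-\tr(f_-\,df_-^*)=d\,\tr\big(u_jB_jh^*B_j^{-1}\big).
\]
The right side is exact, so its integral over the closed curve
$\alpha_j$ is zero. By Stokes' theorem,
\[
\int_D\tr(df\wedge df^*)=\int_{\partial D}\tr(f\,df^*)=0 .
\]
As $f$ is holomorphic, in a local coordinate $z=x+iy$ we have
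\[
i\,\tr(df\wedge df^*)=2\,|f'(z)|^2\,dx\wedge dy\geq 0 .
\]
Thus $df=0$, and $f$ is a constant $M$ on the connected set $X_0$.
Finally $h=M$ on $A_j^-$, hence on all of $A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KS}]
Consider the linear map
\[
\delta:\gl\to\gl^{\,g},\qquad
\delta(M)=\big(M-B_jMB_j^{-1}\big)_{j=1}^g .
\]
Differentiating $e^{tM}B_je^{-tM}$ at $t=0$ shows that $\im\delta$ is
the tangent space to the orbit of $B$. The constant pair $f=h=M$ solves
(\ref{jump}) exactly when $u=\delta(M)$, and by Lemma \ref{constant}
there are no other solutions. So Lemma \ref{kernel} gives
\[
\ker\kappa_B=\im\delta,\qquad H^0(X,\End E_B)=\ker\delta .
\]
Consequently
\begin{align*}
\rank\kappa_B&=gn^2-(n^2-\dim\ker\delta)\\
&=n^2(g-1)+\dim H^0(X,\End E_B)=\dim H^1(X,\End E_B),
\end{align*}
where the last equality is Riemann--Roch for the bundle $\End E_B$, of
rank $n^2$ and degree $0$.
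\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition $\rho(a_j)=I$ is invariant under conjugation, so a class
$\rho\in\Sst\cap\Ust$ has the form $q(B)$ with $B\in R\cap U(n)^g$. By
Theorem \ref{KS}, $\kappa_B$ is surjective and has the same kernel as
the surjection $dq_B$. By (\ref{chain}), $dW_\rho$ is an isomorphism.

Let $U$ be the image under $W$ of the set of points where $dW$ is
invertible. It is open by the inverse function theorem, and we have just
shown that it contains $W(\Sst\cap\Ust)$. To see that it is nonempty, we
use the example of \cite[Lemma~1]{F}. Take $B_1$ diagonal and unitary
with distinct eigenvalues, $B_2$ the cyclic permutation of the basis
vectors, and $B_j=I$ for $j>2$. A subspace invariant under $B_1$ is
spanned by basis vectors, and $B_2$ permutes these transitively. So $B$
is unitary and irreducible, and by (B) it defines a point of
$\Sst\cap\Ust$.
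\end{proof}

\end{document}
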